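\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\law}{\mathrm{Law}}
\newcommand{\cov}{\mathrm{Cov}}

\title{Ergodic and mixing properties of stochastic recursions\\ without strict exogeneity}
\author{Claude}
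\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drift and small set conditions govern the stability of a nonlinear autoregression whose noise is i.i.d.\ and independent of the covariates, because such a process is a Markov chain in a random environment. We remove both restrictions. We prove that Harris' ergodic theorem holds for recursions driven by an arbitrary stationary ergodic input, provided that the small set condition is imposed on the transition kernel conditioned on both the past and the future of the input. We obtain a unique stationary solution, convergence in total variation, and the transfer of $\alpha$- and $\beta$-mixing, with no continuity or contraction assumption. In particular, strict exogeneity is only needed up to null sets. Under feedback no mixing rate transfers, even from a $1$-dependent input. We nevertheless prove a Rosenthal inequality and a functional central limit theorem under the sharp polynomial mixing condition on the input. We apply these results to autoregressions with predetermined covariates and to stochastic gradient Langevin dynamics with coloured noise.
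\end{abstract}

\section{Introduction}

Many models in time series analysis, queueing theory and machine learning are recursions
\begin{equation}\label{rec}
X_t=F(X_{t-1},\xi_t)
\end{equation}
driven by a stationary input $(\xi_t)_{t\in\Z}$. For an i.i.d.\ input, $X$ is a Markov chain, and Harris' theorem reduces its stability to a drift condition and a small set condition \cite{MT}. The map $F$ need not be continuous or contracting. This makes the theorem the standard tool for threshold models and for non-convex stochastic algorithms.

For dependent inputs, this method has mostly been developed for the models
\begin{equation}\label{cov}
X_t=f(X_{t-1},Y_{t-1},\eps_t),
\end{equation}
where the shocks $\eps_t$ are i.i.d.\ and independent of the whole covariate process $Y$. The covariates are then strictly exogenous \cite{Cham}, and $X$ is a Markov chain in a random environment (MCRE). Ergodicity and convergence rates are studied in \cite{GR1,LR,T21,Haf}. Lovas \cite{Lov} and Lovas and Truquet \cite{LT} showed, with explicit bounds, that $(X,Y)$ inherits strong mixing from $Y$, which gives access to the limit theorems needed in statistics. Their proofs freeze $Y$ and couple the resulting inhomogeneous chain. This is no longer possible when a shock can affect later covariates, as when an interest rate reacts to past output shocks, or when the shocks are serially dependent.

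Outside strict exogeneity, three kinds of results are available. First, one can require two trajectories with the same input to approach each other, by contraction \cite{Elton,DT} or by coalescence \cite{Bor}. Truquet \cite{T23} obtained the transfer of mixing in this way for discrete-valued models with feedback. Second, Hairer and Ohashi \cite{HO} and Hairer \cite{Hai} gave criteria for the uniqueness of the stationary solution under continuity, strong Feller and quasi-Markov assumptions. Third, convergence with a rate is known for particular inputs: Gaussian ones \cite{Var}, autoregressive ones \cite{GR2}, and bounded ones with Lipschitz conditional laws and exponentially fading memory \cite{KS,GK}. Gerencs\'er and R\'asonyi \cite{GR2} recently asked for abstract ergodicity conditions on a general state space, even for a Markovian input.

We give such conditions for every stationary ergodic input. The drift condition is the usual one. The small set condition is imposed on the law of a few steps of \eqref{rec} given the input \emph{before and after} these steps. Our results are the following.
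\begin{itemize}
\item Under these two conditions there is a unique stationary solution. It attracts every solution in total variation, and it inherits $\alpha$- and $\beta$-mixing from the input (Theorem~\ref{thm:harris}).
\item For \eqref{cov}, the small set condition of the MCRE literature remains sufficient if strict exogeneity holds only up to null sets (Proposition~\ref{prop:exo}).
\item Mixing rates do not transfer. An arbitrarily weak feedback in a $1$-dependent input can make the solution mix arbitrarily slowly (Theorem~\ref{thm:ex}). The usual route to the central limit theorem is therefore closed.
\item A functional central limit theorem holds all the same, under a quantitative small set condition and Ibragimov's polynomial mixing condition on the input (Theorem~\ref{thm:clt}).
\end{itemize}
The works cited above give rates under stronger hypotheses, and we do not improve those rates.

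Several classical ideas enter the proofs. The loss of memory is a zero-two law in the spirit of Ornstein and Sucheston \cite{OS}, van Handel \cite{vH}, and Tong and van Handel \cite{TvH}. Our exogeneity condition is a form of the finite energy property of percolation theory \cite{NS}, and it plays the role of the quasi-Markov property in \cite{HO,Hai}. The existence proof uses finitely additive measures, as in the theory of Markov operators \cite{YH,Fog}. The moment bound adapts Peligrad's argument for $\phi$-mixing sequences \cite{Pel}, written as a good-$\lambda$ inequality \cite{Bur}, and we pass from there to the limit theorem as in Denker \cite{Den}. Bradley and Peligrad \cite{BP} were already combining a polynomially small error with a dependence term that has no rate.

Section~\ref{sec:main} states the main results. Sections~\ref{sec:econ} and~\ref{sec:sgld} treat time series with feedback and Langevin dynamics. The three theorems are proved in Appendices~\ref{ap:harris}--\ref{ap:ex}, and Appendix~\ref{ap:annex} recalls two known inequalities.

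\bigskip
\noindent{\bf Notations and conventions.} All state spaces are Polish and all maps are measurable. We write $\dtv(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$. For a stationary process $U$, $\alpha^U(n)$ is the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over $A\in\sigma(U_t,t\le0)$ and $B\in\sigma(U_t,t\ge n)$. Likewise, $\beta^U(n)$ is the total variation distance between the joint law of these two half-sequences and the product of their laws. The process is $1$-dependent if $\alpha^U(2)=0$. We set $\F_t=\sigma(\xi_s,s\le t)$. If an object with index $0$ is built from $\xi$, the index $t$ denotes the same object built from $(\xi_{s+t})_{s\in\Z}$. Empty products equal $1$.

\section{Main results}\label{sec:main}

Let $\xi$ be a stationary ergodic process with values in $\mathcal E$, and let $F:\X\times\mathcal E\to\X$. We denote by $\Phi_{s,t}(x)$ the value at time $t$ of \eqref{rec} started from $x$ at time $s$. It is a function of $x$ and $\xi_{s+1},\dots,\xi_t$.

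\begin{definition}
A random variable is \emph{non-anticipative} if it is conditionally independent of $\xi$ given $\F_0$. A \emph{solution} is a process $(X_t)_{t\ge0}$ which satisfies \eqref{rec} and has a non-anticipative initial value. A \emph{stationary solution} is a process $(X^*_t)_{t\in\Z}$, possibly on a larger probability space, such that \eqref{rec} holds, $(X^*,\xi)$ is stationary and $(X_t^*)_{t\le0}$ is non-anticipative.
\end{definition}

The whole future of a solution and of its input is encoded by
\[
Z_t=(X_t,\xi_{t+1},\xi_{t+2},\dots)\in\ZZ:=\X\times\mathcal E^{\N}.
\]

\begin{definition}
A \emph{two-sided kernel} of length $p\ge1$ is a random kernel
\[
B_0(x,A)=\P\left(\Phi_{0,p}(x)\in A\mid\G_0\right),\qquad\text{where}\quad\sigma(\xi_s,\ s\le0\text{ or }s>p)\subset\G_0\subset\sigma(\xi).
\]
It is computed from a regular conditional law of $\xi$ given the $\sigma$-field $\G_0$.
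\end{definition}

\subsection{Ergodicity and transfer of mixing}

\begin{assumption}\label{as:main}
There is a function $V:\X\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[\bf A1] There are $\F_0$-measurable variables $\gamma_0>0$ and $K_0\ge1$, with $\E[\log^+\gamma_0+\log K_0]<\infty$ and $\E\log\gamma_0<0$, such that a.s., for all $x$,
\[
\E\left[V(F(x,\xi_1))\mid\F_0\right]\le\gamma_0V(x)+K_0.
\]
\item[\bf A2] There is $c>0$ such that, for every $R>0$, one can find a two-sided kernel $B_0$, a $\G_0$-measurable random probability measure $\kappa_0$ and a $\G_0$-measurable variable $\delta_0\in[0,1]$ with $\P(\delta_0>0)\ge c$, for which a.s., for all $x$ and $A$,
\begin{equation}\label{doeblin}
V(x)\le R\ \text{ and }\ \kappa_0(A)\ge1/2\quad\Longrightarrow\quad B_0(x,A)\ge\delta_0.
\end{equation}
\end{itemize}
\end{assumption}

Condition \eqref{doeblin} is weaker than the minorization $B_0(x,\cdot)\ge2\delta_0\kappa_0$ on $\{V\le R\}$. The length $p$ may depend on $R$.

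\begin{theorem}\label{thm:harris}
Under Assumption~\ref{as:main}, the following statements hold.
\begin{enumerate}
\item A stationary solution exists. The law of $(X^*,\xi)$ is unique and ergodic.
\item Let $\pi$ be the law of $Z_0^*$. For every solution, $\dtv(\law(Z_n),\pi)\to0$.
\item There is a sequence $b(n)\to0$ such that, for $1\le m\le n$,
\[
\alpha^{X^*,\xi}(n)\le\alpha^\xi(m)+b(n-m),\qquad \beta^{X^*,\xi}(n)\le\beta^\xi(m)+2b(n-m).
\]
In particular, $(X^*,\xi)$ is $\alpha$-mixing (resp.\ $\beta$-mixing) if and only if $\xi$ is.
\end{enumerate}
\end{theorem}

\paragraph{Notes}
\begin{enumerate}
\item For an i.i.d.\ input and the smallest $\G_0$, $B_0$ is the $p$-step Markov kernel, and we recover the convergence in Harris' theorem. For an MCRE we recover Theorem~1 of \cite{T21} in the ergodic case (see Proposition~\ref{prop:exo}). With $\G_0=\sigma(\xi)$ and $V=0$, Assumption~\ref{as:main} holds when $\Phi_{0,p}$ is constant with positive probability. This is the coalescence condition of \cite{T23}, a uniform version of Borovkov's renovating events.
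\item Point 2 concerns the whole path after time $n$. Hence the strong law of large numbers holds for every solution and every $\pi$-integrable function.
\item The proof uses {\bf A1} only to show that $(V(X_t))_{t\geq 0}$ is tight for each solution.
\end{enumerate}

\subsection{Exogeneity up to null sets}

Consider the model \eqref{cov} with $(Y,\eps)$ stationary and ergodic, and put $\xi_t=(Y_{t-1},\eps_t,Y_t)$. Fix a probability measure $\nu$ on the space of shocks and set
\[
Q(y,x,A)=\nu\{e:\ f(x,y,e)\in A\}.
\]
Under strict exogeneity with shocks of law $\nu$, replacing $\eps_0$ by an independent draw from $\nu$ leaves the law of $(Y,\eps)$ unchanged. We only ask for the following.
\begin{itemize}
\item[\bf (E)] \emph{If $\eps_0$ is replaced by an independent variable of law $\nu$, the law of the resulting process is absolutely continuous with respect to the law of $(Y,\eps)$.}
\end{itemize}
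In words, the covariates and the other shocks never rule out a set of values of $\eps_0$ with positive $\nu$-measure. The shocks may be dependent and correlated with the covariates.

\begin{proposition}\label{prop:exo}
Assume {\bf (E)}. Suppose that for each $R>0$ there are $p\ge1$, a function $\eta_R>0$ and a probability kernel $\kappa^R$ such that, for all $\mathbf y=(y_0,\dots,y_{p-1})$,
\begin{equation}\label{minor}
[Q(y_0)\cdots Q(y_{p-1})](x,\cdot)\ge\eta_R(\mathbf y)\,\kappa^R(\mathbf y,\cdot)\qquad\text{whenever }V(x)\le R.
\end{equation}
Then {\bf A2} holds with $c=1$.
\end{proposition}

\begin{proof}
Let $\G_0$ be generated by $J=(Y,(\eps_s)_{s\notin[1,p]})$. The replacement of one shock is a Markov kernel on the space of sequences, and Markov kernels preserve absolute continuity. Replacing $\eps_1,\dots,\eps_p$ in turn, we get $\law(J)\otimes\nu^{\otimes p}\ll\law(J,\eps_1,\dots,\eps_p)$. Let $h$ be a finite version of the density. Almost surely, for all sets $D$ and all integers $j\ge1$,
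\[
\P\left((\eps_1,\dots,\eps_p)\in D\mid\G_0\right)\ge j^{-1}\left[\nu^{\otimes p}(D)-\nu^{\otimes p}(h(J,\cdot)>j)\right].
\]
Put $\mathbf Y=(Y_0,\dots,Y_{p-1})$ and $\kappa_0=\kappa^R(\mathbf Y,\cdot)$. If $V(x)\le R$ and $\kappa_0(A)\ge1/2$, the set of shocks leading from $x$ into $A$ has $\nu^{\otimes p}$-measure at least $\eta_R(\mathbf Y)/2$. Hence \eqref{doeblin} holds with
\[
\delta_0=\sup_{j\ge1}\,j^{-1}\left[\eta_R(\mathbf Y)/2-\nu^{\otimes p}(h(J,\cdot)>j)\right]>0.\qedhere
\]
\end{proof}

The covariates are called \emph{predetermined} if $\eps_t$ has law $\nu$ and is independent of $(Y_s,\eps_s)_{s<t}$. In that case {\bf A1} follows from the drift inequality $Q(y)V\le\gamma(y)V+K(y)$, with the stated logarithmic conditions on $\gamma_0=\gamma(Y_0)$ and $K_0=K(Y_0)$. The conditions on $Q$ are then the same as for an MCRE.

\subsection{Limit theorems}

\begin{assumption}\label{as:quant}
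Assumption~\ref{as:main} holds, and there is $a>1$ with the following properties.
\begin{itemize}
\item[\bf A3] $\alpha^\xi(n)=O(n^{-a'})$ for some $a'>a$. The coefficients $\gamma_0$ and $K_0$ are functions of $\xi_0$ and have a finite moment of some positive order.
\item[\bf A4] There is $c>0$ such that, for every $R$, the objects in {\bf A2} and a constant $\delta\in(0,1]$ can be chosen so that
\[
\P\left(\#\{1\le t\le n:\ \delta_t\ge\delta\}<cn\right)=O(n^{-a}).
\]
\end{itemize}
\end{assumption}

By Proposition~\ref{prop:rio}, {\bf A4} follows from {\bf A2} and {\bf A3} when $\delta_0$ depends on finitely many coordinates of $\xi$. This is the case for an MCRE satisfying \eqref{minor}.

For $g:\X\times\mathcal E\to\R$, we set
\[
U_t=g(X^*_{t-1},\xi_t),\qquad S_n=\sum_{t=1}^nU_t,\qquad M_n=\max_{k\le n}|S_k|,\qquad\sigma_n=\|S_n\|_2.
\]

\begin{theorem}\label{thm:clt}
Let Assumption~\ref{as:quant} hold. Suppose that $\E U_0=0$ and $\E|U_0|^r<\infty$, where $r>2$ and $a>r/(r-2)$. Put $q_0=r(a+1)/(r+a)$, so that $2<q_0<r$.
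\begin{enumerate}
\item For each $q\in(2,q_0)$ there is a constant $C$ such that $\|M_n\|_q\le C\left(\sigma_n+n^{1/q_0}\right)$ for all $n\geq 1$.
\item Either $\sigma_n=O(n^{1/q_0})$, or else $\sigma_n^2/n$ is slowly varying and $(S_{\lfloor nu\rfloor}/\sigma_n)_{u\in[0,1]}$ converges in law in $D[0,1]$ to a standard Brownian motion. In the second case, the convergence also holds with $X^*$ replaced by any solution.
\end{enumerate}
\end{theorem}

\paragraph{Notes}
\begin{enumerate}
\item The first case in point 2 is the degenerate one, in which $M_n/\sqrt n\to0$. For bounded $g$, any $a>1$ is allowed.
\item The exponent $r/(r-2)$ is Ibragimov's threshold \cite{Ibr} for functions of the input itself. Davydov's examples \cite{Dav}, with $F(x,e)=e$, show that it cannot be lowered.
\item As for $\phi$-mixing sequences without a rate, the normalization is $\sigma_n$. We do not know whether $\sigma_n^2/n$ must converge. Self-normalized statistics have their usual pivotal limits in any case.
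\end{enumerate}

\subsection{Sharpness of the results}

\begin{theorem}\label{thm:ex}
Let $u_n\to0$ and $\tau\in(0,1)$. Each of the following occurs in some model \eqref{cov} in which the covariates are predetermined, $(Y,\eps)$ is stationary and $1$-dependent, and $Q(y,x,\cdot)=\nu$ for all $y$ and $x$.
\begin{enumerate}
\item There are two stationary solutions for which the laws of $(X^*,\xi)$ differ.
\item The conditional law of $\eps_0$ given $Y$ and the other shocks has a $\nu$-density between $1-\tau$ and $e^\tau$. Conditions {\bf (E)} and {\bf A1}--{\bf A4} hold, and $\alpha^{X^*,Y}(n)\ge u_n$ for all large $n$.
\item Conditions {\bf (E)} and {\bf A1}--{\bf A3} hold. For some bounded $g$ with $\E U_0=0$, we have $\sigma_n^2/n\to\infty$ and $S_n/\sigma_n\to0$ in probability along a subsequence.
\end{enumerate}
\end{theorem}

Point 1, which is an example of Hairer \cite{Hai}, shows that conditioning on the past alone is not enough in {\bf A2}. Point 2 shows that no rate can be added to Theorem~\ref{thm:harris}, in contrast with \cite{LT}, and that Theorem~\ref{thm:clt} cannot be derived from a bound on $\alpha^{X^*,\xi}$. Point 3 shows that {\bf A4} cannot be dropped.

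\section{Applications in Econometrics}\label{sec:econ}

We consider the location-scale model of \cite[Section 3.1]{LT},
\[
X_t=u(Y_{t-1},X_{t-1})+w(Y_{t-1},X_{t-1})\,\eps_t.
\]
The shocks are i.i.d.\ with $\E|\eps_0|\le1$, and their law $\nu$ has a density bounded away from zero on compact sets. We assume that
\[
|u(y,x)|+w(y,x)\le\gamma(y)|x|+K(y),\qquad w(y,x)\ge w_R(y)>0\quad\text{for }|x|\le R,
\]
where $\gamma(Y_0)>0$ and $K(Y_0)\ge1$ satisfy the logarithmic conditions in {\bf A1}. The covariate now reacts to all past shocks:
\[
Y_t=\bar Y_t+\sum_{j\ge0}\psi_j\,\varphi(\eps_{t-j})+e_t .
\]
Here $\bar Y$ is any stationary ergodic process, the $e_t$ are i.i.d.\ standard Gaussian, and $\bar Y$, $e$, $\eps$ are independent. We assume that $\varphi(\eps_0)$ is centered and square integrable, and we include $\bar Y$ among the covariates.

\begin{proposition}
\begin{enumerate}
\item If $\Psi:=\sum_j\psi_j^2\in(0,\infty)$, then Theorem~\ref{thm:harris} applies.
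\item Suppose also that $\gamma(Y_0)$ and $K(Y_0)$ have a moment of positive order, and that $\alpha^{\bar Y}(n)=O(n^{-a'})$ and $\psi_j=O(j^{-a'-1})$ for some $a'>1$. Then Assumption~\ref{as:quant} holds for every $a\in(1,a')$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The input is a factor of the product of $\bar Y$ with an i.i.d.\ sequence, so it is ergodic. The covariates are predetermined, and {\bf A1} holds with $V(x)=|x|$. Inequality \eqref{minor} holds with $p=1$ and the uniform law on $[0,1]$. Given the covariates and the other shocks, $\eps_1$ is observed through the variables $\psi_j\varphi(\eps_1)+e_{1+j}$, $j\ge0$. By the Cameron--Martin and Bayes formulas, its conditional law has a $\nu$-density proportional to
\begin{equation}\label{CM}
z\mapsto\exp\left(\varphi(z)I_0-\Psi\varphi(z)^2/2\right),\qquad I_0=\Psi\varphi(\eps_1)+G_0,\quad G_0=\sum_{j\ge0}\psi_je_{1+j}.
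\end{equation}
This density is positive, which gives {\bf (E)}.

2. The shocks $(\eps_s)_{s\le0}$ act on $(Y_t)_{t\ge n}$ as a shift of the Gaussian sequence $(e_t)_{t\ge n}$. The expected squared $\ell^2$-norm of this shift is $O(\sum_{t\ge n}\sum_{j\ge t}\psi_j^2)=O(n^{-2a'})$, and its norm bounds its effect in total variation. Hence $\alpha^{Y-\bar Y,\eps}(n)=O(n^{-a'})$. As $\bar Y$ is independent of this process, {\bf A3} follows.

The normalizing constant in \eqref{CM} is at most $\exp(I_0^2/(2\Psi))$. On $\{|I_0|\le\Lambda\}$ the density is thus bounded below by a deterministic positive function. We may therefore take $\delta_0=\delta\,\ind\{|I_0|\le\Lambda,\ \eta_R(Y_0)\ge1/\Lambda\}$, for a constant $\delta>0$ depending on $\Lambda$. Let $\Lambda$ be large. By Proposition~\ref{prop:rio}, outside an event of probability $O(n^{-a})$, at most $n/4$ times $t\le n$ have $\Psi|\varphi(\eps_{t+1})|>\Lambda/2$ or $\eta_R(Y_t)<1/\Lambda$. By Jensen's inequality,
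\[
\E\exp\Big(\sum_{t=1}^n|G_t|\Big/\sum_j|\psi_j|\Big)\le\left(\E\exp|e_0|\right)^n.
\]
So at most $n/4$ times have $|G_t|>\Lambda/2$, outside an event of exponentially small probability. This proves {\bf A4} with $c=1/2$.
\end{proof}

\paragraph{Note.} The functions $u$ and $w$ may be discontinuous, as in threshold AR-ARCH models. The contraction and coalescence conditions of \cite{DT,T23} then fail in general. The results of \cite{LT} do not apply either, because of the feedback.

\section{Stochastic gradient Langevin algorithm}\label{sec:sgld}

Consider the iteration in $\R^d$
\[
X_t=X_{t-1}-hH(X_{t-1},Y_{t-1})+\eps_t,
\]
where $Y$ is the data stream and $\eps$ is the injected noise. As in \cite[Section 4]{LT}, we assume that
\[
\langle x,H(x,y)\rangle\ge\Delta(y)\|x\|^2-b(y),\qquad\|H(x,y)\|\le L(\|x\|+v(y)+1),
\]
with $b,v\ge0$. The noise need not be white, Gaussian or independent of the data.

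\begin{proposition}
Let $(Y,\eps)$ be stationary and ergodic, and let {\bf (E)} hold with $\nu$ the standard Gaussian law. Suppose that $\|\eps_0\|$, $\Delta(Y_0)$ and $\log(1+b(Y_0)+v(Y_0))$ are integrable. If $0<h<2\,\E\Delta(Y_0)/(3L^2)$, then Theorem~\ref{thm:harris} applies.
\end{proposition}

\begin{proof}
Expanding the square gives $\|x-hH(x,y)\|^2\le\tilde\gamma(y)\|x\|^2+\tilde K(y)$, with
\[
\tilde\gamma=1-2h\Delta+3L^2h^2,\qquad\tilde K=2hb+3L^2h^2(v^2+1).
\]
Letting $\|x\|\to\infty$ in the assumptions shows that $\Delta\le L$, so $\tilde\gamma\ge2/3$. Moreover $\E\tilde\gamma(Y_0)<1$. Hence {\bf A1} holds with $V(x)=\|x\|$, $\gamma_0=\tilde\gamma(Y_0)^{1/2}$ and $K_0=1+\tilde K(Y_0)^{1/2}+\E[\|\eps_1\|\mid\F_0]$. For fixed $y$, the Gaussian laws $Q(y,x,\cdot)$ with $\|x\|\le R$ have bounded means, so \eqref{minor} holds with $p=1$.
\end{proof}

\paragraph{Note.} Let $\eps$ be independent of $Y$, with independent stationary Gaussian coordinates whose spectral density $\mathsf f$ satisfies $\int1/\mathsf f<\infty$. By Kolmogorov's interpolation formula, the conditional law of $\eps_0$ given the other shocks is a non-degenerate Gaussian, so {\bf (E)} holds. This covers fractional Gaussian noise with any Hurst index. It is the spectral condition under which \cite{Hai} obtains uniqueness for regular maps. Here it also gives existence and convergence in total variation, for a measurable $H$ and any ergodic data stream.

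\appendix

\section{Proof of Theorem \ref{thm:harris}}\label{ap:harris}

A two-sided kernel depends on the future, so a coupling attempt based on it cannot simply be repeated after a failure. We argue through tail events instead. A tail event is almost determined by a long initial segment of the input. If it separated two solutions, their two-sided kernels at a late time would be almost singular, which {\bf A2} forbids.

\subsection{Basic lemmas and notations}

Let $\Theta$ be a non-anticipative variable whose coordinates include $(\xi_s)_{s\le0}$ and the initial values of the solutions under consideration. For $t\ge0$, put
\[
\HH_t=\sigma(\Theta)\vee\F_t,\qquad\widetilde\G_t=\sigma(\Theta)\vee\G_t\supset\HH_t.
\]
The variable $\Theta$ is conditionally independent of $\xi$ given any $\sigma$-field between $\F_0$ and $\sigma(\xi)$. So $\xi$ has the same conditional law given $\HH_t$ as given $\F_t$, and the same given $\widetilde\G_t$ as given $\G_t$. Set
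\[
\Gamma_{t,k}=K_{t-k}\gamma_{t-k+1}\cdots\gamma_{t-1},\qquad\Gamma_t^*=\sup_{k\ge1}k^2\Gamma_{t,k},\qquad\omega(\Lambda)=\frac2\Lambda+\P(\Gamma^*_0>\Lambda).
\]
By {\bf A1} and the ergodic theorem, $\limsup_kk^{-1}\log\Gamma_{0,k}<0$ a.s. Hence $\omega(\Lambda)\to0$ as $\Lambda\to\infty$.

\begin{lemma}\label{lem:tight}
Every solution satisfies $\limsup_{t}\P(V(X_t)>\Lambda^2+1)\le\omega(\Lambda)$.
\end{lemma}

\begin{proof}
Let $W_t=V(X_t)/(\gamma_{t-1}V(X_{t-1})+K_{t-1})$ and $\Pi_{t,k}=W_{t-k+1}\cdots W_t$. By {\bf A1}, $\E[W_t\mid\HH_{t-1}]\le1$, so that $\E[\Pi_{t,k}\mid\HH_{t-k}]\le1$. Iterating the definition of $W_t$ gives
\begin{equation}\label{expand}
V(X_t)=\sum_{k=1}^t\Pi_{t,k}\Gamma_{t,k}+\Pi_{t,t}\,\gamma_0\cdots\gamma_{t-1}V(X_0).
\end{equation}
The last term tends to $0$ in probability. The sum is at most $\Gamma_t^*\sum_{k\le t}k^{-2}\Pi_{t,k}$, and the second factor has mean at most $2$. Markov's inequality concludes the proof.
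\end{proof}

\begin{lemma}\label{lem:overlap}
Fix $R$ and the corresponding objects of {\bf A2}. Let $X$ and $X'$ follow \eqref{rec} after time $t\geq 0$, with $X_t$ and $X'_t$ measurable for $\HH_t$. For every measurable set $A$, on the event $\{V(X_t)\vee V(X'_t)\le R\}$,
\[
\P\big((\Theta,Z_{t+p})\in A\mid\widetilde\G_t\big)+\P\big((\Theta,Z'_{t+p})\notin A\mid\widetilde\G_t\big)\ge\delta_t.
\]
\end{lemma}

\begin{proof}
Let $\hat A=\{x:(\Theta,x,\xi_{t+p+1},\xi_{t+p+2},\dots)\in A\}$. This set, $X_t$ and $X'_t$ are determined by $\widetilde\G_t$. The left-hand side therefore equals $B_t(X_t,\hat A)+B_t(X'_t,\hat A^c)$. One of $\hat A$ and $\hat A^c$ has $\kappa_t$-measure at least $1/2$, and \eqref{doeblin} applies to it.
\end{proof}

\subsection{Loss of memory}

Define $T:\ZZ\to\ZZ$ by $T(x,e_1,e_2,\dots)=(F(x,e_1),e_2,\dots)$, so that $Z_{t+1}=TZ_t$. We let $T$ act on pairs by $T(\theta,z)=(\theta,Tz)$, and on measures by push-forward. A \emph{tail set} is a set which, for every $n$, is the preimage of a measurable set under $T^n$.

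\begin{lemma}\label{lem:forget}
For two solutions $X,X'$ and every tail set $A$, we have $\ind_A(\Theta,Z_0)=\ind_A(\Theta,Z'_0)$ a.s. Moreover,
\[
\dtv\left(\law(\Theta,Z_n),\law(\Theta,Z'_n)\right)\to0.
\]
\end{lemma}

\begin{proof}
Denote the two indicators by $I$ and $I'$, and let $J_t=\E[I\mid\widetilde\G_t]$ and $J'_t=\E[I'\mid\widetilde\G_t]$. Since $\widetilde\G_t\supset\HH_t$, martingale convergence gives
\[
\|I-J_t\|_2\le\|I-\E[I\mid\HH_t]\|_2\to0,
\]
and likewise for $I'$. Let $D=\{I=0,I'=1\}$, $R=\Lambda^2+1$ and $\delta>0$. On $D$ we have $|I-J_t|+|I'-J'_t|=J_t+1-J'_t$. Write $A=T^{-(t+p)}A'$ and apply Lemma~\ref{lem:overlap} to $A'$. This yields
\[
\delta\,\P\left(D,\ \delta_t\ge\delta,\ V(X_t)\vee V(X'_t)\le R\right)\le\E|I-J_t|+\E|I'-J'_t|\to0.
\]
We average over $t$. By the ergodic theorem and Lemma~\ref{lem:tight}, $\P(D)\P(\delta_0\ge\delta)\le2\omega(\Lambda)$. Letting $\delta\to0$ gives $c\,\P(D)\le2\omega(\Lambda)$, and $\Lambda$ is arbitrary. So $\P(D)=0$, and $I=I'$ a.s.\ by symmetry.

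Let $\mu,\mu'$ be the laws of $(\Theta,Z_0)$ and $(\Theta,Z'_0)$, let $\bar\mu=(\mu+\mu')/2$, and let $\phi=d(\mu-\mu')/d\bar\mu$. The distance in the statement equals $\frac12\E_{\bar\mu}|\E_{\bar\mu}[\phi\mid T^n]|$. By reverse martingale convergence, it tends to the distance between $\mu$ and $\mu'$ on the tail sets, which is zero.
\end{proof}

\subsection{Existence of the limit}

Fix $x_0\in\X$, and let $\mu_n=T^n\mu_0$ be the law of $Z_n$ when $X_0=x_0$.

\begin{lemma}\label{lem:exist}
The sequence $(\mu_n)$ converges in total variation to a $T$-invariant ergodic probability measure $\pi$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:forget} with $X_0=x_0$ and $X'_0=F(x_0,\xi_0)$. Since $Z'_0$ has law $\mu_1$,
\begin{equation}\label{consec}
\dtv(\mu_n,\mu_{n+1})\to0.
\end{equation}
If $T^{-1}A=A$, the same lemma gives $\ind_A(x_0,\xi_1,\xi_2,\dots)=\ind_A(Z'_0)=\ind_A(x_0,\xi_0,\xi_1,\dots)$ a.s. As $\xi$ is ergodic,
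\begin{equation}\label{zeroone}
\mu_0(A)\in\{0,1\}\qquad\text{whenever }T^{-1}A=A.
\end{equation}

\emph{Step 1: a nonzero invariant measure.} Put $\bar\mu_n=n^{-1}\sum_{t<n}\mu_t$, and let $\chi(A)$ be the limit of $\bar\mu_n(A)$ along a fixed free ultrafilter. Then $\chi$ is finitely additive and $T$-invariant. Its countably additive part
\[
\chi_c(A)=\inf\Big\{\sum_{i\ge1}\chi(A_i):\ (A_i)\text{ is a measurable partition of }A\Big\}
\]
is the largest measure below $\chi$ \cite{YH}. Since $T\chi_c\le\chi$, we have $T\chi_c\le\chi_c$. The total masses agree, so $\chi_c$ is invariant.

Choose $\Lambda$ with $\omega(\Lambda)\le c/4$, put $R=\Lambda^2+1$, and choose $\delta>0$ with $\P(\delta_0\ge\delta)\ge c/2$. Define a probability measure on $\ZZ$ by $\bar\kappa(A)=\E\,\kappa_0\{x:(x,\xi_{p+1},\xi_{p+2},\dots)\in A\}$. By \eqref{doeblin} and Markov's inequality,
\[
\mu_{t+p}(A)\ge\delta\left[\P(\delta_t\ge\delta)-\P(V(X_t)>R)-2\bar\kappa(A^c)\right].
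\]
Hence $\chi(A)\ge\delta[c/4-2\bar\kappa(A^c)]$. Apply this to $A_1\cup\dots\cup A_k$, where $(A_i)$ is a partition of $\ZZ$, and let $k\to\infty$. We obtain $\chi_c(\ZZ)\ge\delta c/4>0$.

\emph{Step 2: the singular parts vanish.} Let $N_0$ be a $\chi_c$-null set carrying the singular parts of all the $\mu_n$ with respect to $\chi_c$, and let $N=\bigcup_{k\ge0}T^{-k}N_0$. Then $\chi_c(N)=0$ and $T^{-1}N\subset N$. The set $N_\infty=\bigcap_nT^{-n}N$ is invariant, and $\mu_n(N)$ decreases to $\mu_0(N_\infty)$. Therefore
\[
\mu_0(N_\infty)=\chi(N)\le1-\chi_c(N^c)<1.
\]
By \eqref{zeroone}, $\mu_n(N)\to0$.

\emph{Step 3: convergence.} On densities with respect to $\chi_c$, the push-forward by $T$ is a contraction of both $L^1$ and $L^2$. By the mean ergodic theorem and approximation, its Ces\`aro averages converge in $L^1$ for every integrable density. We apply this to the restriction of $\mu_n$ to $N^c$. By Step 2, $(\bar\mu_k)$ is then a Cauchy sequence in total variation. Its limit $\pi$ is invariant, and
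\[
\dtv(\mu_n,\pi)\le\dtv(\mu_n,T^n\bar\mu_k)+\dtv(\bar\mu_k,\pi).
\]
For fixed $k$ the first term tends to $0$ by \eqref{consec}, so $\mu_n\to\pi$. Finally $\pi(A)=\mu_0(A)$ for invariant $A$, and $\pi$ is ergodic by \eqref{zeroone}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:harris}}

Kolmogorov's theorem gives a stationary ergodic process $(Z^*_t)_{t\in\Z}$ with marginal $\pi$ and $Z^*_{t+1}=TZ^*_t$. It defines a pair $(X^*,\xi)$ which satisfies \eqref{rec}, and in which $\xi$ has the prescribed law. We check non-anticipation. Let $\phi$ be bounded on $\X$. If $G$ is a bounded function of $(\xi_s)_{s>-k}$, the convergence $\mu_{n-k}\to\pi$ gives
\[
\E[\phi(\Phi_{-n,0}(x_0))\,G]\to\E[\phi(X^*_0)\,G].
\]
By density, this extends to every integrable function $G$ of $\xi$. When $\E[G\mid\F_0]=0$, the left-hand side vanishes. So $X_0^*$ is non-anticipative. By stationarity, $X^*_{-k}$ is conditionally independent of $\xi$ given $\F_{-k}$, hence also given $\F_0$. The vector $(X^*_{-k},\dots,X^*_0)$ is a function of $X^*_{-k}$ and $(\xi_s)_{s\le0}$, and $k$ is arbitrary. Thus $X^*$ is a stationary solution.

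Lemma~\ref{lem:forget} compares any solution with the one started from $x_0$, which proves point 2. For any stationary solution it follows that each $Z^*_t$ has law $\pi$. This determines the law of $(X^*,\xi)$ and completes point 1.

For point 3, take $\Theta=(X^*_s,\xi_s)_{s\le0}$ and $X_0=x_0$, and let $b(n)$ be the distance between the laws of $(\Theta,Z^*_n)$ and $(\Theta,Z_n)$. It tends to $0$ by Lemma~\ref{lem:forget}. The process $(X^*_t,\xi_t)_{t\ge n}$ is a function of $Z^*_{n-1}$. Let
\[
Z'=(\Phi_{m-1,n-1}(x_0),\xi_n,\xi_{n+1},\dots),
\]
which is a function of $(\xi_s)_{s\ge m}$. By stationarity, the laws of $(\Theta,Z^*_{n-1})$ and $(\Theta,Z')$ are within distance $b(n-m)$. Replacing $Z^*_{n-1}$ by $Z'$ therefore changes the $\alpha$-coefficient with $\Theta$ by at most $b(n-m)$, and the $\beta$-coefficient by at most $2b(n-m)$. The conditional law of $Z'$ given $\Theta$ is its conditional law given $\F_0$. The coefficients between $\Theta$ and $Z'$ are thus at most $\alpha^\xi(m)$ and $\beta^\xi(m)$. \qed

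\section{Proof of Theorem \ref{thm:clt}}\label{ap:clt}

We cannot make the future nearly independent of the past at a prescribed speed. We show instead that, after any past event that is not too rare, the future is typical with a conditional probability bounded away from zero. This is enough to control the moments.

Here $\HH_t=\sigma(X^*_s,\xi_s,\ s\le t)$ for $t\in\Z$. The letter $C$ denotes constants which do not depend on $n$, $m$, $\lambda$ or the events involved. By non-anticipation,
\begin{equation}\label{decouple}
\P(D\cap D')\le\P(D)\P(D')+\alpha^\xi(m),\qquad D\in\HH_0,\quad D'\in\sigma(\xi_s,\ s\ge m).
\end{equation}

\subsection{Restarting after a past event}

\begin{lemma}\label{lem:return}
For $\Lambda\ge1$, $m\geq 1$, $D\in\HH_0$ and $t>2m$,
\[
\P\left(D,\ V(X^*_t)>\Lambda^2+1\right)\le\omega(\Lambda)\P(D)+Cm^{-a}.
\]
\end{lemma}

\begin{proof}
Letting the initial time tend to $-\infty$ in \eqref{expand}, we get
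\[
V(X^*_t)=\sum_{k\ge1}\Pi_{t,k}\Gamma_{t,k}\le N'\Gamma'+N''\Gamma'',
\]
where $N'=\sum_{k\le m}k^{-2}\Pi_{t,k}$ and $\Gamma'=\max_{k\le m}k^2\Gamma_{t,k}$, and $N'',\Gamma''$ are defined in the same way with $k>m$. Since $\E[N'\mid\HH_0]\le2$, we have $\P(D,N'>\Lambda)\le2\P(D)/\Lambda$. By {\bf A3}, $\Gamma'$ is a function of $(\xi_s)_{s\ge m}$, so \eqref{decouple} gives
\[
\P(D,\Gamma'>\Lambda)\le\P(D)\P(\Gamma_0^*>\Lambda)+\alpha^\xi(m).
\]
Also $\P(N''>m^a)\le2m^{-a}$. It remains to show that $\P(\Gamma''>m^{-a})\le Cm^{-a}$.

For large $L$, the variable $\max(\log\gamma_0,-L)$ has a negative mean, say $-4u$. This variable and $\log K_0$ have moments of all orders. We apply Proposition~\ref{prop:rio} to the first, in reversed time, and a union bound to the second. Outside an event of probability $O(n^{-a})$,
\[
\log\Gamma_{t,k}\le2un-4u(k-1)\le-uk\qquad\text{for all }k\in(n,2n].
\]
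Summing over $n=2^jm$, we find $\Gamma''\le\sup_{k>m}k^2e^{-uk}$ outside an event of probability $O(m^{-a})$. This supremum is below $m^{-a}$ for large $m$.
\end{proof}

\begin{lemma}\label{lem:restart}
There are $\rho\in(0,1)$ and $m_0$ with the following property. If $m\ge m_0$, $s\in\Z$, $D\in\HH_s$, and the sets $A_t\subset\ZZ$ satisfy $\pi(A_t)\ge1-\rho$, then
\[
\max_{s<t\le s+4m}\P(D,\ Z^*_t\in A_t)\ge\rho\,\P(D)-Cm^{-a}.
\]
\end{lemma}

\begin{proof}
We may take $s=0$. With $c$ as in {\bf A4}, choose $\Lambda$ such that $\omega(\Lambda)\le c/8$. Let $p$ and $\delta$ correspond to $R=\Lambda^2+1$, and put $\rho=\delta c/8$. Choose $m_0\ge p$ such that $\dtv(\mu_m,\pi)\le\rho$ for $m\ge m_0$.

Let $X'_t=\Phi_{m,t}(x_0)$ and $t\in(2m,3m]$. Integrating Lemma~\ref{lem:overlap} over $D$ gives
\begin{align*}
\P(D,Z^*_{t+p}\in A_{t+p})\ge{}&\delta\left[\P(D,\delta_t\ge\delta)-\P(D,V(X^*_t)>R)-\P(D,V(X'_t)>R)\right]\\
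&-\P(D,Z'_{t+p}\notin A_{t+p}).
\end{align*}
We bound the four probabilities on the right, each up to an error $Cm^{-a}$. By {\bf A4}, the average of the first over $t\in(2m,3m]$ is at least $c\,\P(D)$. By Lemma~\ref{lem:return}, the second is at most $(c/8)\P(D)$. The variables $Z'_t$ and $Z'_{t+p}$ are functions of $(\xi_s)_{s>m}$, with laws within $\rho$ of $\pi$. Moreover $\P(V(X_0^*)>R)\le c/8$ by Lemma~\ref{lem:tight}. By \eqref{decouple}, the third probability is thus at most $(c/4)\P(D)$ and the fourth at most $2\rho\,\P(D)$. The average of the left-hand side is therefore at least $3\rho\,\P(D)-Cm^{-a}$.
\end{proof}

\subsection{Controlling the maximal partial sum}

Fix $q\in(2,q_0)$, and set $v_n=\max_{k\le n}\sigma_k$ and $s_n=\max(v_n,n^{1/q_0})$.

\begin{lemma}\label{lem:max}
We have $\|M_n\|_q\le Cs_n$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1/4]$ with $(1+2\theta)^{-q}>1-\rho$. Let $\lambda$ be so large that $m:=\lfloor\lambda^{r/(r+a)}\rfloor\ge m_0$. Then $(m/\lambda)^r\le m^{-a}$ and $m^{-a-1}\le C\lambda^{-q_0}$. Let $k^*$ be the first $k$ with $|S_k|>\lambda$. For $1\le j\le\lceil n/m\rceil$, put
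\[
D_j=\{(j-1)m<k^*\le\min(jm,n)\}\in\HH_{jm},\qquad O_j=\sum_{(j-1)m<t\le(j+4)m}|U_t|.
\]
The $D_j$ form a partition of $\{M_n>\lambda\}$, and $\P(O_j>\theta\lambda)\le C(m/\lambda)^r\le Cm^{-a}$.

Suppose that an event $E$ and sets $A_t$ with $\pi(A_t)\ge1-\rho$ satisfy
\[
D_j\cap\{O_j\le\theta\lambda\}\cap\{Z^*_t\in A_t\}\subset E\qquad\text{for all $j$ and all }t\in(jm,(j+4)m].
\]
We claim that
\begin{equation}\label{key}
\P(E,\ M_n>\lambda)\ge\rho\,\P(M_n>\lambda)-Cn\lambda^{-q_0}.
\end{equation}
If $m\le n$, Lemma~\ref{lem:restart} gives $\P(E\cap D_j)\ge\rho\,\P(D_j)-Cm^{-a}$, and we sum over at most $2n/m$ values of $j$. If $m>n$, then $\P(M_n>\lambda)\le C(n/\lambda)^r\le C(n/m)(m/\lambda)^r\le Cn\lambda^{-q_0}$, and \eqref{key} is trivial.

We use \eqref{key} twice, noting that the sums $S_{t+k}-S_t$ are functions of $Z^*_t$. First take $\lambda=Ls_n$ with $L$ large, and
\[
\{Z^*_t\in A_t\}=\{|S_n-S_{\min(t,n)}|\le\lambda/4\},\qquad E=\{|S_n|\ge\lambda/2\}.
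\]
Chebyshev's inequality gives $\pi(A_t)\ge1-16/L^2\ge1-\rho$ and $\P(E)\le4/L^2$. As $n\le s_n^{q_0}$, we get $\rho\,\P(M_n>Ls_n)\le4L^{-2}+CL^{-q_0}$. We can thus fix $L$ such that $\P(M_n>Ls_n)\le\rho$ for all $n$.

Next let $\lambda\ge Ls_n/\theta$, and take
\[
\{Z^*_t\in A_t\}=\Big\{\max_{k\le n}|S_{t+k}-S_t|\le\theta\lambda\Big\},\qquad E=\{M_n\le(1+2\theta)\lambda\}.
\]
The choice of $L$ ensures that $\pi(A_t)\ge1-\rho$. Now \eqref{key} reads
\[
\P\left(M_n>(1+2\theta)\lambda\right)\le(1-\rho)\,\P(M_n>\lambda)+Cn\lambda^{-q_0}.
\]
Integration against $q\lambda^{q-1}d\lambda$ yields
\[
(1+2\theta)^{-q}\,\E M_n^q\le(Ls_n/\theta)^q+(1-\rho)\,\E M_n^q+Cn\,s_n^{q-q_0}.
\]
Since $\E M_n^q<\infty$ and $n\le s_n^{q_0}$, the lemma follows from the choice of $\theta$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:clt}}

By Theorem~\ref{thm:harris}, $\alpha^U(\ell)\to0$. Let $k\le n$. We remove the first $\ell$ terms of $S_n-S_k$, and use \eqref{davydov} and Lemma~\ref{lem:max} to get
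\[
|\cov(S_k,S_n-S_k)|\le C\alpha^U(\ell)^{1-2/q}s_n^2+C\ell s_n.
\]
As $s_n\to\infty$ and $\ell$ is arbitrary,
\begin{equation}\label{additive}
\max_{k\le n}\left|\sigma_n^2-\sigma_k^2-\sigma_{n-k}^2\right|=o(s_n^2).
\end{equation}
In particular $v_n^2\le\sigma_n^2+o(s_n^2)$. Hence $s_n\le C(\sigma_n+n^{1/q_0})$, which proves point 1.

Suppose now that $\sigma_n$ is not $O(n^{1/q_0})$, and fix $\vartheta\in(2^{2/q_0},2)$. There are arbitrarily large $n$ with $v_n\ge n^{1/q_0}$. For every large such $n$, \eqref{additive} and the bound $s_{2n}\le2s_n=2v_n$ give $v_{2n}^2\ge\vartheta v_n^2$. Then $v_{2n}\ge(2n)^{1/q_0}$, and we can iterate. Since $v_n$ is nondecreasing, $v_n/n^{1/q_0}\to\infty$, and so $s_n\sim v_n\sim\sigma_n$. By \eqref{additive} and the bound $|\sigma_{n+1}-\sigma_n|\le\sigma_1$,
\begin{equation}\label{regvar}
\sigma^2_{\lfloor nu\rfloor}/\sigma_n^2\to u
\end{equation}
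for rational $u\in[0,1]$. The monotonicity of $v_n$ extends this to all $u\in[0,1]$. Thus $\sigma_n^2/n$ is slowly varying.

Cut $[0,1]$ into $k$ equal intervals. By Lemma~\ref{lem:max} and \eqref{regvar}, the probability that $S_{\lfloor n\cdot\rfloor}/\sigma_n$ oscillates by more than $y$ on one of them has upper limit at most $Cy^{-q}k^{1-q/2}$. The processes are therefore tight, and their limit points have continuous paths. Any limit point has independent increments, because $U$ is $\alpha$-mixing and a bounded number of terms is negligible. By Lemma~\ref{lem:max} the squares are uniformly integrable, so the limit is centered with variance $u$ at time $u$. It is therefore a standard Brownian motion.

For an arbitrary solution, the law of $Z_k$ is close to $\pi$ in total variation when $k$ is large. The first $k$ terms do not affect the limit, since $\sigma_n\to\infty$. \qed

\section{Proof of Theorem \ref{thm:ex}}\label{ap:ex}

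In each example, $\X$ is a finite or countable product of copies of the group $\{-1,1\}$, and the shocks are i.i.d.\ with the uniform law $\nu$ on $\X$. The map $f(x,y,e)$ is the coordinatewise product of $e$ with a function of $(x,y)$. Hence $Q(y,x,\cdot)=\nu$, and {\bf A1} and \eqref{minor} hold with $V=0$. The covariates will be predetermined by construction.

\paragraph{Point 1.} Take $\X=\{-1,1\}$, $Y_t=\eps_t$ and $X_t=X_{t-1}Y_{t-1}\eps_t$. Both $X^*_t=\eps_t$ and $X^*_t=-\eps_t$ are stationary solutions.

\paragraph{Point 2.} Let $c_k=\tau2^{-k}$. Choose integers $1\le N_0<N_1<\cdots$ such that $u_n\le c_{k+1}/8$ for $n\ge N_k$, and let $p_k=2^{-k}/N_k$. Take $\X=\{-1,1\}^{\{1,2,\dots\}}$ and $X_t=X_{t-1}\eps_t$.

Let $(L_t,\theta_t)$ be i.i.d.\ pairs, independent of $\eps$. The level $L_t$ equals $k\ge1$ with probability $p_k$, and $0$ otherwise. Given $L_t=k$, the sign $\theta_t$ has mean $c_k$. If $L_t=k\ge1$ and $s$ is the last time of level $k$ before $t$, put
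\[
R_t=\theta_t\,\eps^{(k)}_{s+1}\cdots\eps^{(k)}_t.
\]
Put $R_t=1$ if $L_t=0$, and let $Y_t=(L_t,R_t)$. Thus the covariate occasionally gives a very noisy report on the parity of a long block of shocks.

Each coordinate $\eps_1^{(k)}$ enters exactly one report, made at the first time $t\ge1$ of level $k$. Condition on all the underlying variables except $\eps_1$. These reports are then independent fair signs. Their times, and all other reports after time $1$, are functions of $L_1$ and $(L_t,\theta_t,\eps_t)_{t\ge2}$. So the conditional law of $(Y_t,\eps_t)_{t\ge2}$ does not involve the variables of index $t\le0$, and $(Y,\eps)$ is $1$-dependent.

Given $Y$ and the other shocks, the coordinates of $\eps_1$ are independent with means $\pm c_k$. Their $\nu$-density $\prod_k(1\pm c_ke^{(k)})$ lies between $1-\tau$ and $e^\tau$. This gives {\bf (E)}, as well as {\bf A2} and {\bf A4} with $\kappa_0=\nu$ and $\delta_0=(1-\tau)/2$.

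The stationary solution is obtained by taking $X^*_0$ uniform and independent of the input. Let $N_{k-1}\le n<N_k$. Let $s$ be the last time $\le0$ of level $k$, and let $t$ be the first time $\ge n$ of level $k$. The sign $I=X_s^{*(k)}$ is centered and is a function of $(X^*_i,Y_i)_{i\le0}$. The sign $I'=X_t^{*(k)}R_t$ is a function of $(X^*_i,Y_i)_{i\ge n}$. If $s'$ is the last time of level $k$ before $t$, then $II'=\theta_t\,\eps^{(k)}_{s+1}\cdots\eps^{(k)}_{s'}$. Hence
\[
4\alpha^{X^*,Y}(n)\ge\E[II']=c_k\,\P(s'=s)=c_k(1-p_k)^{n-1}\ge c_k/2\ge4u_n.
\]

\paragraph{Point 3.} We hide inside a $1$-dependent input a sum of independent processes living on separate scales, of the kind used by Herrndorf \cite{Her}. Let $N_k=4^{k^2}$ and $p_k=2^{-k}/N_k$ for $k\ge1$. For each pair $(k,t)$, independently of each other and of $\eps$, draw a fair sign $\theta_t^{(k)}$ and put a mark with probability $p_k$. Call $(k,t)$ \emph{covered} if some $(k,s)$ with $t-N_k<s\le t$ is marked. Let $\zeta^{(k)}_t=1$ if $(k,t)$ is covered, and $\zeta^{(k)}_t=\theta^{(k)}_t$ otherwise.

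The coordinates of $\X$ are indexed by the pairs $(k,j)$ with $1\le j\le N_k$. The recursion is
\[
X_t^{(k,1)}=\eps_t^{(k,1)},\qquad X_t^{(k,j)}=X_{t-1}^{(k,j-1)}\eps_t^{(k,j)}\quad(j\ge2).
\]
Its stationary solution has $X_t^{*(k,N_k)}=\prod_{j=1}^{N_k}\eps^{(k,j)}_{t-N_k+j}$. We define the covariates by $Y^{(k)}_t=\zeta^{(k)}_tX_t^{*(k,N_k)}$.

The variables $Y_t^{(k)}$ with $2\le t\le N_k$ contain distinct coordinates of $\eps_1$ as factors. Those with $t>N_k$ involve only underlying variables of index at least $2$. As in point 2, $(Y,\eps)$ is $1$-dependent.

The pairs $(Y,\eps)$ and $(\zeta,\eps)$ determine each other. Replacing $\eps_0$ while keeping $Y$ fixed multiplies the $\zeta^{(k)}_t$ with $0\le t<N_k$ by independent fair signs, which are independent of the new shocks. Multiplying the corresponding $\theta^{(k)}_t$ by these signs would preserve the law of $\zeta$. The two operations differ only at covered pairs with $0\le t<N_k$, and there are finitely many of these by the Borel--Cantelli lemma. Any change of finitely many coordinates of $\zeta$ can be produced by changing finitely many marks and signs. There are countably many such changes, and each preserves null sets. This proves {\bf (E)}, and {\bf A2} follows from Proposition~\ref{prop:exo}.

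Let $U_t=\sum_k2^{-k}(\zeta^{(k)}_t-\E\zeta^{(k)}_t)$. This is a bounded function of $(X^*_t,Y_t)$, hence of $(X^*_{t-1},\xi_t)$. Note that $0\le\E\zeta_t^{(k)}\le2^{-k}$, and take $n=N_k$ with $k\geq 2$. With probability of order $2^{-k}$ there is a mark of level $k$ in $[1,n/2]$, and it covers at least half of $[1,n]$. Since the levels are independent, $\sigma_n^2\ge c'8^{-k}n^2$ for some $c'>0$. In particular $\sigma_n^2/n\to\infty$.

The levels $j<k$ contribute to $S_n$ a term of variance $O(N_{k-1}n)=o(\sigma_n^2)$. Outside an event of probability at most $\sum_{j\ge k}2N_jp_j=2^{2-k}$, no pair $(j,t)$ with $j\ge k$ and $1\le t\le n$ is covered. The levels $j\ge k$ then contribute $O_{\P}(\sqrt n)+O(4^{-k}n)=o_{\P}(\sigma_n)$. Hence $S_n/\sigma_n\to0$ in probability along $n=N_k$. \qed

\section{Annex}\label{ap:annex}

We used Davydov's covariance inequality (see \cite[Chapter 1]{Rio}). If $q>2$ and $\alpha$ is the strong mixing coefficient between two variables $G$ and $G'$, then
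\begin{equation}\label{davydov}
|\cov(G,G')|\le8\,\alpha^{1-2/q}\|G\|_q\|G'\|_q.
\end{equation}

\begin{proposition}\label{prop:rio}
Let $(G_t)$ be a stationary real sequence with moments of all orders and $\alpha^G(n)=O(n^{-a'})$, where $a'>a>1$. For every $u>0$,
\[
\P\Big(\max_{k\le n}\Big|\sum_{t=1}^k(G_t-\E G_t)\Big|>un\Big)=O(n^{-a}).
\]
\end{proposition}

\begin{proof}
The covariances are summable by \eqref{davydov}. Rio's Fuk--Nagaev inequality \cite[Theorem 6.2]{Rio}, used with a moment of order $v>2$, then bounds the probability by
\[
O\big(n^{-j}+n^{1-v(a'+1)/(v+a')}\big)
\]
for every $j\ge1$. The second exponent tends to $-a'$ as $v\to\infty$.
\end{proof}

\end{document}
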